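\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{question}{Question}[section]
\newtheorem{innercustomthm}{Theorem}
\newenvironment{nnumthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\FA}{\mathfrak A}
\newcommand{\FB}{\mathfrak B}
\newcommand{\CH}{\mathcal H}
\newcommand{\CK}{\mathcal K}
\newcommand{\CL}{\mathcal L}
\newcommand{\CR}{\mathcal R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{On the $*$-cleanness constant of finite von Neumann algebras}
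\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46L10; Secondary 16U99, 15A60, 47C15}
\keywords{Von Neumann algebras; $*$-clean rings; Projections; Fuglede--Kadison determinant}

\begin{abstract}
A unital $*$-ring is \textit{$*$-clean} if each of its elements differs from a projection by an invertible element. We prove that for every operator $T$ in a finite von Neumann algebra there is a projection $P$ with $\|(T-P)^{-1}\|\leq 2\sqrt2$. The best bound previously known for projections was $10^5$. We also prove that no constant below $4/\sqrt3$ is valid in any non-abelian von Neumann algebra, and that $4/\sqrt3$ is the optimal constant for algebras of type I$_2$.
\end{abstract}

\maketitle

\section{Introduction}

Clean rings arose in Nicholson's work \cite{N77} on exchange rings and the lifting of idempotents. For rings with an involution, Va\v{s} \cite{V10} proposed a stronger notion in which the idempotent is self-adjoint.

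\begin{definition}
A unital ring is \textit{clean} if for every element $T$ there is an idempotent $P$ such that $T-P$ is invertible. A unital $*$-ring is \textit{$*$-clean} if $P$ can always be taken to be a projection.
\end{definition}

In 2005 Lam asked which von Neumann algebras are clean (see \cite[Introduction]{V10}). Cui, Huang, Wu, Yuan and Zhang \cite{CHWYZ22} proved cleanness for finite von Neumann algebras and for separable infinite factors. In the finite case their result is quantitative: the idempotent can be chosen so that $\|(T-P)^{-1}\|\leq4$ \cite[Theorem 1.2]{CHWYZ22}. They showed that properly infinite algebras are not $*$-clean. They then asked whether finite algebras are $*$-clean, and what the best bound for idempotents is \cite[Questions 6.1 and 6.2]{CHWYZ22}.

Both questions, as well as Lam's, were recently answered by Cui, Ma and Yuan \cite{CMY26}. Every von Neumann algebra is clean, and the optimal bound for idempotents is $2$ \cite[Proposition 2.3]{CMY26}. The idempotents constructed there are not self-adjoint in general, and the estimate for their norms grows with $\|T\|$. For projections, it is proved in \cite[Theorem 1.3]{CMY26} that a unital C$^*$-algebra is $*$-clean exactly when it has real rank zero, stable rank one and trivial $K_1$-group, and that one can then achieve $\|(T-P)^{-1}\|\leq10^5$. This covers all finite von Neumann algebras, and it leads to the following quantity.

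\begin{definition}
The \textit{$*$-cleanness constant} $c(\FA)$ of a nonzero unital C$^*$-algebra $\FA$ is the infimum of all $c>0$ such that for every $T\in\FA$ there is a projection $P\in\FA$ with $T-P$ invertible and $\|(T-P)^{-1}\|\leq c$. If there is no such $c$, we put $c(\FA)=\infty$.
\end{definition}

The operator $T=\frac12I$ shows that $c(\FA)\geq2$. Thus $2\leq c(\FA)\leq10^5$ for a finite von Neumann algebra, while $c(\FA)=\infty$ for all other von Neumann algebras.

\begin{question}\label{q:main}
What is the $*$-cleanness constant of a finite von Neumann algebra? Do projections achieve the same bound $2$ as idempotents?
\end{question}

Our main result strengthens \cite[Theorem 1.2]{CHWYZ22} in two respects at once: the idempotent becomes a projection, and the constant decreases. For finite von Neumann algebras it replaces the constant $10^5$ of \cite{CMY26} by $2\sqrt2$.

\begin{theorem}\label{thm:main}
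There is an absolute constant $c_0<2\sqrt2$ with the following property. For every operator $T$ in a finite von Neumann algebra $\FA$, there is a projection $P\in\FA$ such that $T-P$ is invertible and $\|(T-P)^{-1}\|\leq c_0$.
\end{theorem}

The second result answers the second part of Question \ref{q:main} in the negative, and it determines the constant in the first non-abelian case.

\begin{theorem}\label{thm:constants}
Let $\FA$ be a nonzero finite von Neumann algebra.
\begin{enumerate}
\item If $\FA$ is abelian, then $c(\FA)=2$.
\item If $\FA$ is not abelian, then $4/\sqrt3\leq c(\FA)<2\sqrt2$.
\item If $\FA$ is of type I$_2$, or is the direct sum of such an algebra and an abelian one, then $c(\FA)=4/\sqrt3$.
\end{enumerate}
\end{theorem}

In the non-abelian case the constant therefore lies between $2.309$ and $2.829$. We have not determined its exact value in general; see Section \ref{sec:questions}.

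The proof of Theorem \ref{thm:main} is variational. We choose $P$ so that it nearly maximizes a Fuglede--Kadison determinant, and we compare $P$ with its perturbations on small corners. This reduces the theorem to an inequality for matrices of size at most four. Maximizing a determinant in order to control an inverse is a classical device in matrix analysis \cite{GT01}. The closest instance known to us is the work of Mehrmann and Poloni \cite{MP12}, who maximize over coordinate projections and bound the entries of a principal pivot transform (see \cite{T00} for this transform). Here all projections compete, and we obtain a bound on the operator norm that is independent of the dimension.

Section \ref{sec:lower} proves the lower bound, and Section \ref{sec:aux} contains the matrix inequalities. Theorem \ref{thm:main} is proved in Section \ref{sec:finite} and Theorem \ref{thm:constants} in Section \ref{sec:I2}. Section \ref{sec:questions} lists what remains open. Standard facts on von Neumann algebras can be found in \cite{KR97}. A \textit{symmetry} is a self-adjoint unitary, and inner products are linear in the first variable.

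\section{A lower bound in non-abelian algebras}\label{sec:lower}

The lower bound requires neither finiteness nor weak closedness.

\begin{proposition}\label{prop:lower}
Let $V$ be a nonzero partial isometry on a Hilbert space $\CH$ with $V^2=0$, and let $T=\frac34I+\frac{\sqrt3}{2}V$. If $P$ is a projection on $\CH$ such that $T-P$ is invertible, then $\|(T-P)^{-1}\|\geq4/\sqrt3$.
\end{proposition}

\begin{proof}
The projections $E=V^*V$ and $F=VV^*$ are orthogonal. Put $A=2T-I=\frac12I+\sqrt3V$ and $S=2P-I$. For $\xi\in\CH$ let $x=(I-\sqrt3V)\xi$, so that $Ax=\frac12(I+\sqrt3V)\xi$. Then
\begin{align*}
\|(A-S)x\|^2-\tfrac34\|x\|^2
&=\|Ax\|^2+\tfrac14\|x\|^2-2\re\ip{Ax}{Sx}\\
&=\tfrac12\|\xi\|^2+\tfrac32\|V\xi\|^2-\ip{S\xi}{\xi}+3\ip{SV\xi}{V\xi}\\
&=2\left(\tfrac34\|(I-E)\xi\|^2+3\|PV\xi\|^2-\|P\xi\|^2\right).
\end{align*}
Suppose that $\|(T-P)^{-1}\|<4/\sqrt3$. Then $A-S=2(T-P)$ is bounded below by a constant greater than $\sqrt3/2$. Put $\beta=\|FP\|^2$, so that $\|PV\xi\|^2\leq\beta\|E\xi\|^2$. Since $I-\sqrt3V$ is invertible, there is $\varepsilon>0$ such that
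\begin{equation}\label{eq:lower}
\tfrac34\|(I-E)\xi\|^2+3\beta\|E\xi\|^2-\|P\xi\|^2\geq\varepsilon\|\xi\|^2,\qquad\xi\in\CH.
\end{equation}
A nonzero vector $\xi\in E\CH$ shows that $\beta>0$. For a unit vector $\eta\in P\CH$, put
\[
a=\|E\eta\|^2,\qquad \xi=\frac43(I-E)\eta+\frac1{3\beta}E\eta,\qquad m=\ip{\xi}{\eta}=\frac43(1-a)+\frac a{3\beta}.
\]
The first two terms in \eqref{eq:lower} add up to $m$, and $\|\xi\|\geq\|P\xi\|\geq m$. Hence $m-m^2\geq\varepsilon m^2$, that is, $m\leq(1+\varepsilon)^{-1}$.

If $\beta\leq\frac14$, this contradicts $m\geq\frac43$. If $\beta>\frac14$, then $m$ is a decreasing function of $a$, and $a\leq1-\|F\eta\|^2$. Choosing $\eta$ with $\|F\eta\|^2$ arbitrarily close to $\beta$, we obtain
\[
\frac1{1+\varepsilon}\geq\frac43\beta+\frac{1-\beta}{3\beta}=1+\frac{(2\beta-1)^2}{3\beta},
\]
which is again a contradiction.
\end{proof}

\section{Auxiliary results}\label{sec:aux}

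The first lemma converts the problem into a norm estimate for a Cayley transform.

\begin{lemma}\label{lem:cayley}
Let $T$ be an operator and $P$ a projection in a finite von Neumann algebra. Let $R>1$, and put
\[
A=2T-I,\qquad S=2P-I,\qquad\rho=\frac{R^2-1}{R^2+1}.
\]
If $A-\rho S$ is invertible and $\|(A+\rho S)(A-\rho S)^{-1}\|\leq R$, then $T-P$ is invertible and $\|(T-P)^{-1}\|\leq R+R^{-1}$.
\end{lemma}

\begin{proof}
For a vector $\xi$, let $m=\|A\xi\|^2+\rho^2\|\xi\|^2$ and $r=2\re\ip{A\xi}{S\xi}$. The hypothesis gives $m+\rho r\leq R^2(m-\rho r)$, which is equivalent to $r\leq m$. Therefore
\[
4\|(T-P)\xi\|^2=\|(A-S)\xi\|^2=m-r+(1-\rho^2)\|\xi\|^2\geq\frac{4\|\xi\|^2}{(R+R^{-1})^2}.
\]
In a finite von Neumann algebra, an operator that is bounded below is invertible.
\end{proof}

In the rest of this section all spaces are finite-dimensional. For a matrix $W$ and symmetries $S,S'$, put
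\[
N_{W,S}(S')=\tfrac12(I+W)+\tfrac12S'S(I-W)=I+\tfrac12(I-S'S)(W-I).
\]
The reason for this definition is the identity
\begin{equation}\label{eq:ratio}
N_{W,S}(S')=(A-\rho S')(A-\rho S)^{-1}\qquad\text{when }W=(A+\rho S)(A-\rho S)^{-1}.
\end{equation}

\begin{definition}
Let $t\geq1$. The pair $(W,S)$ is \textit{$t$-maximal} if $|\det N_{W,S}(S')|\leq t$ for every symmetry $S'$. A $1$-maximal pair is called \textit{maximal}.
\end{definition}

We write $\CH_\pm$ for the eigenspaces of $S$ corresponding to $\pm1$. Replacing $S$ by $-S$ preserves $t$-maximality and interchanges $\CH_+$ and $\CH_-$.

\begin{lemma}\label{lem:compress}
If $(W,S)$ is $t$-maximal, then so is its compression to any $S$-invariant subspace $\CK$. In particular, $|\ip{Wu}{u}|\leq t$ for every unit vector $u\in\CH_+\cup\CH_-$.
\end{lemma}

\begin{proof}
Extend a symmetry $S'$ of $\CK$ by $S$ on $\CK^\perp$. Then $N_{W,S}(S')$ is block triangular. Its diagonal blocks are the corresponding matrix for the compressed pair and the identity of $\CK^\perp$. For the last assertion take $\CK=\C u$ and $S'u=-Su$.
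\end{proof}

\begin{lemma}\label{lem:two}
Let $W=\begin{pmatrix}p&b\\c&q\end{pmatrix}$ and $S=\begin{pmatrix}1&0\\0&-1\end{pmatrix}$. For $\varphi\in\mathbb R$ and $|\zeta|=1$, let $S'$ be the symmetry whose fixed space is spanned by $(\cos\varphi,\zeta\sin\varphi)$. Then
\begin{equation}\label{eq:rotation}
\det N_{W,S}(S')=\cos^2\varphi+(\bar\zeta c-\zeta b)\cos\varphi\sin\varphi+(pq-bc)\sin^2\varphi.
\end{equation}
If all these determinants have modulus at most $1$, then $c=\bar b$ and $|b|^2+|pq|\leq1$.
\end{lemma}

\begin{proof}
Let $\Omega=\begin{pmatrix}0&\bar\zeta\\-\zeta&0\end{pmatrix}$ and $U=(\cos\varphi)I-(\sin\varphi)\Omega$. Then $U$ is unitary, $\det U=1$, and $S'=USU^*=U^2S$. Hence $N_{W,S}(S')=U\big((\cos\varphi)I+(\sin\varphi)\Omega W\big)$, and \eqref{eq:rotation} follows.

Assume the bound on the determinants. Differentiation at $\varphi=0$ gives $\re(\bar\zeta c-\zeta b)=0$ for every $\zeta$, so $c=\bar b$. Let $d=|b|$ and choose $\zeta$ with $\zeta b=-id$. With $x=\tan\varphi$, the bound becomes
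\begin{equation}\label{eq:tangent}
|(1+idx)^2+pq\,x^2|\leq1+x^2,\qquad x\in\mathbb R.
\end{equation}
If $d=0$ or $pq\in(-\infty,0]$, let $x\to\infty$ to get $d^2+|pq|\leq1$. If $pq>0$, square \eqref{eq:tangent} and compare the coefficients of $x^2$ as $x\to0$. This gives $2(pq-d^2)+4d^2\leq2$, as required. In the remaining case $d>0$ and $pq\notin\mathbb R$, so there is $x\neq0$ such that $(1+idx)^2$ and $pq$ have the same argument. For this $x$, \eqref{eq:tangent} reads $1+(d^2+|pq|)x^2\leq1+x^2$.
\end{proof}

By Lemmas \ref{lem:compress} and \ref{lem:two}, a maximal pair satisfies
\begin{equation}\label{eq:local}
\ip{Wu}{v}=\overline{\ip{Wv}{u}},\qquad|\ip{Wv}{u}|^2+|\ip{Wu}{u}|\,|\ip{Wv}{v}|\leq1
\end{equation}
for all unit vectors $u\in\CH_+$ and $v\in\CH_-$. The next lemma will rule out equality in our norm estimate.

\begin{lemma}\label{lem:eigen}
Let $(W,S)$ be maximal, and let $u\in\CH_+$ be a unit vector with $|\ip{Wu}{u}|=1$. If $\ip{Wv}{u}\neq0$ for some $v\in\CH_-$, then $u$ is an eigenvector of the compression of $W$ to $\CH_+$. The same holds with $\CH_+$ and $\CH_-$ interchanged.
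\end{lemma}

\begin{proof}
Write $N=N_{W,S}$ and $z=\ip{Wu}{u}$. Let $Q$ be the projection onto $\C u$, and let $S_1=S-2Q$. Then
\[
N(S_1)=I-Q+QW,\qquad N(-S_1)=Q+(I-Q)W,\qquad\det N(S_1)=z.
\]
Put $W_1=N(-S_1)N(S_1)^{-1}$. From the definition of $N$ we get $N_{W_1,S_1}(S')=N(S')N(S_1)^{-1}$ for every $S'$. Since $|z|=1$, the pair $(W_1,S_1)$ is maximal. For $a,b\perp u$ we have
\begin{gather*}
\ip{W_1u}{a}=\frac{\ip{Wu}{a}}z,\qquad\ip{W_1b}{u}=-\frac{\ip{Wb}{u}}z,\\
\ip{W_1b}{a}=\ip{Wb}{a}-\frac{\ip{Wu}{a}\ip{Wb}{u}}z.
\end{gather*}
Let $a\in\CH_+$ be orthogonal to $u$, and put $\alpha=\ip{Wu}{a}/z$ and $\beta=\ip{Wa}{u}/z$. Note that $S_1a=a$, $S_1u=-u$ and $S_1v=-v$. The first relation in \eqref{eq:local} for $(W_1,S_1)$, applied to $a$ and $u$, gives $\alpha=-\bar\beta$. Applied to $a$ and $v$, and combined with the same relation for $(W,S)$, it gives $(\alpha-\bar\beta)\ip{Wv}{u}=0$. Hence $\alpha=0$. So $Wu$ is orthogonal to every $a\in\CH_+\ominus\C u$.
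\end{proof}

\begin{proposition}\label{prop:norm}
If $(W,S)$ is maximal, then $\|W\|<1+\sqrt2$.
\end{proposition}

\begin{proof}
Choose unit vectors $e,f$ with $\ip{We}{f}=\|W\|$. Write $e=e_++e_-$ and $f=f_++f_-$ with $e_\pm,f_\pm\in\CH_\pm$. For $|\omega|=1$, put
\begin{gather*}
u_\omega=e_++\omega f_+,\qquad v_\omega=f_-+\omega e_-,\\
g(\omega)=\re\big(\omega\ip{Wu_\omega}{u_\omega}+\bar\omega\ip{Wv_\omega}{v_\omega}+\ip{Wv_\omega}{u_\omega}\big).
\end{gather*}
Integrate with respect to normalized Haar measure on the circle. The three terms inside the real part have integrals $\ip{We_+}{f_+}$, $\ip{We_-}{f_-}$ and $\ip{Wf_-}{e_+}+\ip{We_-}{f_+}$. By \eqref{eq:local}, $\re\ip{Wf_-}{e_+}=\re\ip{We_+}{f_-}$. Hence
\begin{equation}\label{eq:average}
\int g(\omega)\,d\omega=\|W\|,\qquad\int\big(\|u_\omega\|^2+\|v_\omega\|^2\big)\,d\omega=2.
\end{equation}
Let $\lambda=(1+\sqrt2)/2$, so that $4\lambda(\lambda-1)=1$. We claim that
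\begin{equation}\label{eq:pointwise}
g(\omega)\leq\lambda\big(\|u_\omega\|^2+\|v_\omega\|^2\big),
\end{equation}
and that equality holds for only finitely many $\omega$. Together with \eqref{eq:average}, this proves the proposition.

Put $x=\|u_\omega\|$ and $y=\|v_\omega\|$. There is at most one $\omega$ with $x=y=0$. If exactly one of $x,y$ is zero, then \eqref{eq:pointwise} is strict by Lemma \ref{lem:compress}. Suppose that $xy\neq0$, and define $p,q,d\geq0$ by
\[
|\ip{Wu_\omega}{u_\omega}|=px^2,\qquad|\ip{Wv_\omega}{v_\omega}|=qy^2,\qquad|\ip{Wv_\omega}{u_\omega}|=dxy.
\]
Then $p,q\leq1$ and $d^2\leq1-pq$. Moreover,
\begin{equation}\label{eq:bilinear}
4(\lambda-p)(\lambda-q)-(1-pq)=(4\lambda^2-1)(1-p)(1-q)+4(\lambda-1)^2pq\geq0.
\end{equation}
The equality here holds because both sides are affine in each of $p,q$ and agree at the corners of $[0,1]^2$. It follows that $dxy\leq(\lambda-p)x^2+(\lambda-q)y^2$. Since $g(\omega)\leq px^2+qy^2+dxy$, we obtain \eqref{eq:pointwise}.

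If equality holds in \eqref{eq:pointwise}, then \eqref{eq:bilinear} forces $(p,q)=(1,0)$ or $(0,1)$, and $d=1$. In the first case we must also have $\omega\ip{Wu_\omega}{u_\omega}=x^2$. By Lemma \ref{lem:eigen}, $\bar\omega$ is then an eigenvalue of the compression of $W$ to $\CH_+$. In the second case, $\omega$ is similarly an eigenvalue of the compression of $W$ to $\CH_-$. This leaves only finitely many possibilities for $\omega$.
\end{proof}

\begin{corollary}\label{cor:stable}
There exist $R\in(1,1+\sqrt2)$ and $t>1$ such that $\|W\|\leq R$ for every $t$-maximal pair $(W,S)$ of matrices of size at most $4$.
\end{corollary}

\begin{proof}
We first check that the $2$-maximal pairs of a fixed size form a bounded set. The compressions of $W$ to $\CH_\pm$ have numerical radius at most $2$ by Lemma \ref{lem:compress}. For the remaining entries, compress to the span of a unit vector in $\CH_+$ and a unit vector in $\CH_-$. Taking $\varphi=\pi/2$ and then $\varphi=\pi/4$ in \eqref{eq:rotation} gives $|\bar\zeta c-\zeta b|\leq7$ for every $\zeta$. This bounds $b$ and $c$.

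If the corollary were false, there would be $(1+\frac1n)$-maximal pairs $(W_n,S_n)$ of size at most $4$ with $\|W_n\|>1+\sqrt2-\frac1n$. A subsequence would converge to a maximal pair $(W,S)$ with $\|W\|\geq1+\sqrt2$, contrary to Proposition \ref{prop:norm}.
\end{proof}

\section{Finite von Neumann algebras are $*$-clean with constant $2\sqrt2$}\label{sec:finite}

For matrices, Theorem \ref{thm:main} comes from maximizing $|\det(A-\rho S)|$ over all symmetries $S$. In a general finite von Neumann algebra there is no compactness to provide a maximizer. We use Ekeland's principle for the rank metric instead.

Until the proof of Theorem \ref{thm:main}, $\FA$ is a von Neumann algebra with a faithful normal tracial state $\tau$. We write $\|X\|_2=\tau(X^*X)^{1/2}$, and $\CR(X)$ for the range projection of $X$. The Fuglede--Kadison determinant $\Delta\colon\FA\to[0,\infty)$ is defined by
\begin{equation}\label{eq:FK}
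\log\Delta(X)=\inf_{\delta>0}\tfrac12\tau\big(\log(X^*X+\delta I)\big).
\end{equation}
For all $X,Y\in\FA$ it satisfies $\Delta(XY)=\Delta(X)\Delta(Y)$ and $\Delta(e^X)=e^{\re\tau(X)}$; see \cite{FK52} and \cite[Section 2]{HS07}. By \eqref{eq:FK}, $\Delta(X)>0$ if $X$ is invertible. Also, $\Delta(X)>0$ implies that $X$ is injective, and hence that $X^*$ is injective. If $Q$ is a projection and $Y=YQ$, then $I+Y=(I+QYQ)\,e^{(I-Q)YQ}$, and so
\begin{equation}\label{eq:triangular}
\Delta(I+Y)=\Delta(I+QYQ).
\end{equation}

\begin{lemma}\label{lem:ekeland}
Let $A\in\FA$ and $\rho,\varepsilon>0$. There is a symmetry $S\in\FA$ such that $\Delta(A-\rho S)>0$ and
\begin{equation}\label{eq:ekeland}
\log\Delta(A-\rho S')\leq\log\Delta(A-\rho S)+\varepsilon\,\tau(\CR(S-S'))
\end{equation}
for every symmetry $S'\in\FA$.
\end{lemma}

\begin{proof}
We use Ekeland's principle \cite{E74} in the following form. Let $F$ be an upper semicontinuous function from a complete metric space to $[-\infty,\infty)$ that is bounded above and not identically $-\infty$. Then there is a point $S$ with $F(S)>-\infty$ and $F(S')\leq F(S)+\varepsilon d(S,S')$ for all $S'$.

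We apply it to the set of symmetries of $\FA$, with $d(S,S')=\tau(\CR(S-S'))$ and $F(S)=\log\Delta(A-\rho S)$. The function $d$ is a metric, and $\|S-S'\|_2^2\leq4d(S,S')$. For a continuous function $h$, the map $X\mapsto\tau(h(X^*X))$ is $\|\cdot\|_2$-continuous on norm-bounded sets. Thus $F$ is upper semicontinuous by \eqref{eq:FK}, and it is clearly bounded above.

Since $d(S,S')=\sup_n\tau(h_n((S-S')^2))$ with $h_n(x)=nx/(1+nx)$, the metric $d$ is lower semicontinuous for $\|\cdot\|_2$. A $d$-Cauchy sequence $(S_n)$ converges in $\|\cdot\|_2$ to a symmetry $S$, and $d(S_n,S)\leq\liminf_md(S_n,S_m)\to0$. So $d$ is complete.

It remains to find a point where $F$ is finite. For this we use the argument of \cite[Lemma 3.1]{CMY26}. Since $\FA$ is finite, $A=UH$ with $U$ unitary and $H\geq0$. Borel functional calculus gives a symmetry $J$ commuting with $U$ such that $\re(JU)\geq0$. The operators $JUH$ and $H^{1/2}JUH^{1/2}$ have the same nonzero spectrum, and the latter has positive real part. Therefore $A+\rho J=J(JUH+\rho I)$ is invertible, and $F(-J)>-\infty$.
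\end{proof}

The next lemma finds a small corner on which an operator is close to a scalar matrix of the same norm. It rests on the excision of pure states, due to Akemann, Anderson and Pedersen \cite{AAP86}. We include the short argument needed for von Neumann algebras.

\begin{lemma}\label{lem:localize}
Let $W$ be an operator and $S$ a symmetry in a nonzero von Neumann algebra $\FB$. There exist $k\leq4$, a matrix $w\in M_k(\C)$ with $\|w\|=\|W\|$, and a symmetry $s=\operatorname{diag}(s_1,\dots,s_k)$ with the following property. For every $\eta>0$ there are a nonzero projection $E\in\FB$ and a row $V=(V_1,\dots,V_k)$ of elements of $\FB$ such that
\[
V^*V=I_k\otimes E,\qquad SV_j=s_jV_j\quad(1\leq j\leq k),\qquad\|V^*WV-w\otimes E\|<\eta.
\]
\end{lemma}

\begin{proof}
Choose a pure state $\phi$ of $\FB$ with $\phi(W^*W)=\|W\|^2$. Let $\pi$ be its GNS representation, with cyclic vector $\xi$. The space $\CK$ spanned by the four vectors $\pi(I\pm S)\xi$ and $\pi((I\pm S)W)\xi$ contains $\xi$ and $\pi(W)\xi$. It has an orthonormal basis $\pi(X_1)\xi,\dots,\pi(X_k)\xi$, where $X_j\in\FB$, $SX_j=s_jX_j$ and $s_j=\pm1$. Let $w=(\phi(X_i^*WX_j))_{i,j}$. This is the matrix of the compression of $\pi(W)$ to $\CK$, so $\|w\|=\|W\|$.

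Let $\CL=\{B\in\FB:\phi(B^*B)=0\}$. Since $\phi$ is pure, $\ker\phi=\CL+\CL^*$ \cite[Proposition 3.13.6]{P79}. For each of the finitely many operators $Y$ of the form $X_i^*X_j$ or $X_i^*WX_j$, write $Y-\phi(Y)I=B_Y+C_Y^*$ with $B_Y,C_Y\in\CL$. The positive operator $H=\sum_Y(B_Y^*B_Y+C_Y^*C_Y)$ satisfies $\phi(H)=0$, so it is not invertible. For $\delta>0$, its spectral projection $E$ for $[0,\delta^2]$ is therefore nonzero, and
\[
\|EYE-\phi(Y)E\|\leq\|B_YE\|+\|C_YE\|\leq2\delta.
\]
Let $X=(X_1E,\dots,X_kE)$. Then $\|X^*X-I_k\otimes E\|\leq2k\delta$ and $\|X^*WX-w\otimes E\|\leq2k\delta$. Moreover, $X^*X$ commutes with $s\otimes E$, because $X_i^*X_j=0$ when $s_i\neq s_j$. For small $\delta$, the row $V=X(X^*X)^{-1/2}$ has the required properties, where the inverse is taken in $M_k(E\FB E)$.
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $R$ and $t$ be as in Corollary \ref{cor:stable}, and let $\varepsilon=\frac14\log t$. Let $A\in\FA$ and $\rho>0$, and let $S$ be a symmetry given by Lemma \ref{lem:ekeland}. Then $A-\rho S$ is invertible and $\|(A+\rho S)(A-\rho S)^{-1}\|\leq R$.
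\end{lemma}

\begin{proof}
Put $N=A-\rho S$ and $P=\frac12(I+S)$. Both $N$ and $N^*$ are injective, so the spectral projections $E_n$ of $NN^*$ for $[\frac1n,\infty)$ increase to $I$. Let
\[
Q_n=P\wedge E_n+(I-P)\wedge E_n.
\]
These projections commute with $S$. They increase to $I$, since $\tau(I-Q_n)\leq2\tau(I-E_n)$. As $Q_n\leq E_n$, there is $G_n\in\FA$ with $NG_n=Q_n$. Injectivity of $N$ gives $G_mQ_n=G_n$ for $m\geq n$. Put
\[
W_n=Q_n+2\rho SQ_nG_n\in Q_n\FA Q_n.
\]

We claim that $\|W_n\|\leq R$. We may assume that $Q_n\neq0$. Apply Lemma \ref{lem:localize} to $W_n$ and $SQ_n$ in $Q_n\FA Q_n$, obtaining $k$, $w$ and $s$. By Corollary \ref{cor:stable}, it suffices to show that $(w,s)$ is $t$-maximal. Fix a symmetry $s'\in M_k(\C)$, and let
\[
m=I_k+\tfrac12s(w-I_k)(s-s').
\]
The identity $\det(I+XY)=\det(I+YX)$ shows that $\det m=\det N_{w,s}(s')$. We must prove that $|\det m|\leq t$, and we may assume that $m$ is invertible.

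Let $0<\eta<\|m^{-1}\|^{-1}$, and take $E$ and $V$ from Lemma \ref{lem:localize}. The projection $Q=VV^*\leq Q_n$ commutes with $S$ and has trace $k\tau(E)$. The operator
\[
S'=S+V\big((s'-s)\otimes E\big)V^*
\]
is a symmetry with $\CR(S-S')\leq Q$. Since $NG_n=Q_n$, we have
\[
A-\rho S'=N(I+Y),\qquad Y=\rho G_n(S-S')=YQ.
\]
Hence \eqref{eq:triangular} and \eqref{eq:ekeland} give
\begin{equation}\label{eq:upperdet}
\log\Delta(I+QYQ)\leq\varepsilon k\tau(E).
\end{equation}

We now estimate the same determinant from below. For $M\in M_k(E\FA E)$, write $\widetilde M=VMV^*+I-Q$. The map $M\mapsto\widetilde M$ is multiplicative. We have $QYQ=\frac12S(QW_nQ-Q)(S-S')$, so $I+QYQ=\widetilde M$ for some $M$ with $\|M-m\otimes E\|<\eta$. Write $M=(m\otimes E)M_1$, where $\|M_1-I_k\otimes E\|\leq\eta\|m^{-1}\|$. By \eqref{eq:FK},
\[
\log\Delta(\widetilde{m\otimes E})=\tau(E)\log|\det m|,\qquad
\log\Delta(\widetilde M_1)\geq k\tau(E)\log\big(1-\eta\|m^{-1}\|\big).
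\]
Comparing with \eqref{eq:upperdet} and dividing by $\tau(E)>0$, we obtain
\[
\log|\det m|+k\log\big(1-\eta\|m^{-1}\|\big)\leq k\varepsilon\leq\log t.
\]
Letting $\eta\to0$ proves the claim.

For $l\geq n$ we have $2\rho Q_lG_n=S(W_l-Q_l)Q_n$. Letting $l\to\infty$ gives $\|G_n\|\leq(R+1)/(2\rho)$ for every $n$. A weak-operator cluster point $G$ of $(G_n)$ satisfies $NG=I$. Since $N$ is injective, it is invertible, and $G_n=N^{-1}Q_n$. Finally,
\[
W=(A+\rho S)N^{-1}=I+2\rho SN^{-1}
\]
satisfies $Q_nWQ_n=W_n$ for every $n$. Therefore $\|W\|\leq R$.
\end{proof}

We can now prove the main theorem.

\begin{nnumthm}{1.1}
There is an absolute constant $c_0<2\sqrt2$ with the following property. For every operator $T$ in a finite von Neumann algebra $\FA$, there is a projection $P\in\FA$ such that $T-P$ is invertible and $\|(T-P)^{-1}\|\leq c_0$.
\end{nnumthm}

\begin{proof}
Let $R$ be as in Corollary \ref{cor:stable}, and put $c_0=R+R^{-1}$. Since $1<R<1+\sqrt2$, we have $c_0<2\sqrt2$.

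Suppose first that $\FA$ has a faithful normal tracial state. Let $A=2T-I$ and $\rho=(R^2-1)/(R^2+1)$, and take $S$ as in Lemma \ref{lem:transfer}. By Lemma \ref{lem:cayley}, the projection $P=\frac12(I+S)$ has the required property.

An arbitrary finite von Neumann algebra is a direct sum of algebras that have faithful normal tracial states. The bound $c_0$ is the same in every summand, so the direct sum of the corresponding projections works.
\end{proof}

The strict inequality $c_0<2\sqrt2$ leaves room for approximation.

\begin{corollary}\label{cor:AF}
For every element $T$ of a unital AF algebra, there is a projection $P$ in the algebra such that $T-P$ is invertible and $\|(T-P)^{-1}\|\leq2\sqrt2$.
\end{corollary}

\begin{proof}
Choose $T_0$ in a finite-dimensional C$^*$-subalgebra containing $I$, with $\|T-T_0\|<c_0^{-1}-(2\sqrt2)^{-1}$. Apply Theorem \ref{thm:main} to $T_0$ and use the Neumann series.
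\end{proof}

\section{The optimal constant for type I$_2$ algebras}\label{sec:I2}

For $2\times2$ matrices the sharp bound comes from a different selection rule. We first try the projections $0$ and $I$. If both fail, we maximize the determinant among projections of rank one only.

\begin{lemma}\label{lem:M2}
For every $T\in M_2(\C)$ there is a projection $P$ such that $T-P$ is invertible and $\|(T-P)^{-1}\|\leq4/\sqrt3$.
\end{lemma}

\begin{proof}
Let $A=2T-I$. The set of projections is compact and the least singular value is continuous, so we may assume that $A\pm\frac12I$ are both invertible. By Lemma \ref{lem:cayley} with $R=\sqrt3$ and $\rho=\frac12$, it suffices to find a symmetry $S$ such that
\[
W_S=(A+\tfrac12S)(A-\tfrac12S)^{-1}
\]
is defined and has norm at most $\sqrt3$. Let $Z=W_{-I}$, with singular values $\sigma_1\geq\sigma_2>0$. Since $W_I=Z^{-1}$, we may assume that $\sigma_1>\sqrt3$ and $\sigma_2<1/\sqrt3$.

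For a projection $P'$ and $S'=2P'-I$, we have
\[
A-\tfrac12S'=(P'Z+I-P')(A+\tfrac12I).
\]
The determinant of the first factor is $1$ if $P'=0$, and $\det Z$ if $P'=I$. It is $\ip{Zv}{v}$ if $P'$ projects onto the span of a unit vector $v$. Choose $v$ maximizing $z=|\ip{Zv}{v}|$. The norm is at most twice the numerical radius, so $z\geq\sigma_1/2$. Let $S$ be the symmetry with fixed space $\C v$. In an orthonormal basis beginning with $v$, write $W_S=\begin{pmatrix}p&b\\c&q\end{pmatrix}$.

By \eqref{eq:ratio} and the choice of $v$, Lemma \ref{lem:two} applies. Thus $|b|^2=|c|^2\leq1-|pq|$. Moreover, $p=\det N_{W_S,S}(-I)$ and $q=\det N_{W_S,S}(I)$, so
\[
|p|=\frac1z<\frac2{\sqrt3},\qquad|q|=\frac{\sigma_1\sigma_2}z<\frac2{\sqrt3}.
\]
Write $|p|=2x/\sqrt3$ and $|q|=2y/\sqrt3$ with $x,y\in[0,1]$. Then
\[
(\sqrt3-|p|)(\sqrt3-|q|)-|b|^2\geq2(1-x)(1-y)+\tfrac23xy\geq0.
\]
Hence the symmetric matrix formed by the moduli of the entries of $W_S$ has norm at most $\sqrt3$, and so does $W_S$.
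\end{proof}

\begin{nnumthm}{1.2}
Let $\FA$ be a nonzero finite von Neumann algebra.
\begin{enumerate}
\item If $\FA$ is abelian, then $c(\FA)=2$.
\item If $\FA$ is not abelian, then $4/\sqrt3\leq c(\FA)<2\sqrt2$.
\item If $\FA$ is of type I$_2$, or is the direct sum of such an algebra and an abelian one, then $c(\FA)=4/\sqrt3$.
\end{enumerate}
\end{nnumthm}

\begin{proof}
(1) Let $P$ be the spectral projection of $\re T$ for $(-\infty,\frac12)$. Then $|T-P|\geq\frac12I$, so $c(\FA)\leq2$. The reverse inequality comes from $T=\frac12I$.

(2) There are a projection $E\in\FA$ and an operator $X\in\FA$ with $(I-E)XE\neq0$. The partial isometry $V$ in the polar decomposition of $(I-E)XE$ is nonzero and satisfies $V^2=0$. Now apply Proposition \ref{prop:lower} and Theorem \ref{thm:main}.

(3) By (1) and (2), it suffices to show that $c(\FA)\leq4/\sqrt3$ for $\FA=\mathcal Z\otimes M_2(\C)$, where $\mathcal Z$ is an abelian von Neumann algebra. Every element of $\FA$ is a norm limit of finite sums $\sum_jZ_j\otimes T_j$, where the $Z_j\in\mathcal Z$ are orthogonal projections with sum $I$. Apply Lemma \ref{lem:M2} to each $T_j$ and use the Neumann series.
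\end{proof}

\section{Questions and remarks}\label{sec:questions}

Theorem \ref{thm:constants} does not settle the first part of Question \ref{q:main}. We know of no operator that requires a larger constant than the one in Proposition \ref{prop:lower}.

\begin{question}
Is $c(\FA)=4/\sqrt3$ for every non-abelian finite von Neumann algebra $\FA$?
\end{question}

\begin{remark}
Let $R_0$ be the largest value of $\|W\|$ over all maximal pairs $(W,S)$ of size at most $4$. The proof of Corollary \ref{cor:stable} works for any $R>R_0$. Hence $c(\FA)\leq R_0+R_0^{-1}$ for every finite von Neumann algebra $\FA$. The pair $W=\begin{pmatrix}0&2\\0&0\end{pmatrix}$, $S=I$ is maximal, so $2\leq R_0<1+\sqrt2$. A proof that $R_0=2$ would give $c(\FA)\leq5/2$. No better constant can be obtained by improving Proposition \ref{prop:norm} alone.
\end{remark}

Our argument uses a trace in an essential way. The bound $10^5$ of \cite{CMY26} holds in every $*$-clean C$^*$-algebra, and we have not improved it in that generality. Corollary \ref{cor:AF} suggests the following question.

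\begin{question}
Is $c(\FA)\leq2\sqrt2$ for every $*$-clean unital C$^*$-algebra $\FA$?
\end{question}

\end{document}
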